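\documentclass[11pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\p}{\partial}
\newcommand{\e}{\varepsilon}
\newcommand{\R}{\mathbb R}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\cof}{cof}
\DeclareMathOperator{\diver}{div}
\DeclareMathOperator*{\osc}{osc}

\title[Optimal integrability for the Green's function]{Optimal integrability for the Green's function of the linearized Monge-Amp\`ere operator}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
For convex potentials with $\lambda\le\det D^2u\le\Lambda$, we identify the exact range $p<p_*$ in which the gradient of the Green's function of the linearized Monge-Amp\`ere operator satisfies an $L^p$ estimate. In every dimension, $p_*$ is an explicit function of the best $C^{1,\alpha}$ exponent for the Monge-Amp\`ere equation. In the plane, $p_*=\pi/(2\arctan\sqrt[4]{\Lambda/\lambda})$, with a weak type estimate at the endpoint. In higher dimensions, $p_*-1$ is comparable to $\sqrt{\lambda/\Lambda}$. The Gr\"uter-Widman range $p<n/(n-1)$ fails whenever $\lambda<\Lambda$. In contrast, the sharp weak type bound for the Green's function itself needs only $\det D^2u\ge\lambda$, and for $n\ge 3$ its constant is independent of the domain.
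\end{abstract}
\maketitle

\section{Introduction and statement of the main result}

Two classical results describe the Green's function $g$ of a uniformly elliptic operator in divergence form in dimensions $n\geq3$. By Littman-Stampacchia-Weinberger \cite{LSW}, $g(x,y)\le C|x-y|^{2-n}$, so $g(\cdot,y)$ is in weak $L^{n/(n-2)}$. By Gr\"uter-Widman \cite{GW}, its gradient is in $L^p$ for all $p<n/(n-1)$. Neither exponent depends on the ellipticity constants. We study what becomes of these statements for the linearized Monge-Amp\`ere operator, continuing the work of Le \cite{L1}.

Let $\Omega\subset\R^n$, $n\ge2$, be a bounded convex domain, and let $u\in C^\infty(\Omega)\cap C(\overline\Omega)$ be convex, with
\begin{equation}\label{MA}
\det D^2u=f\quad\text{in }\Omega,\qquad u=0\quad\text{on }\p\Omega.
\end{equation}
No estimate below depends on the smoothness of $u$. We write $d\mu=f\,dx$. Unless we say otherwise, we assume
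\begin{equation}\label{fb}
0<\lambda\le f\le\Lambda,\qquad\text{and we set}\quad K=\Lambda/\lambda.
\end{equation}
Let $(u^{ij})=(D^2u)^{-1}$. The cofactor matrix $U^{ij}=fu^{ij}$ is divergence free, and the linearized operator is
$$L_uv=-U^{ij}v_{ij}=-(U^{ij}v_j)_i .$$
Its Green's function in a domain $V\subset\subset\Omega$, extended by zero outside $V$, is denoted by $g_V(x,y)$. The position of $V$ is measured by a number $d>0$ such that
\begin{equation}\label{dd}
\diam\Omega\le 1/d,\qquad \dist(V,\p\Omega)\ge d.
\end{equation}
The sections of $u$ are
$$S_u(y,t)=\{x\in\Omega: H(x,y)<t\},\qquad H(x,y)=u(x)-u(y)-\nabla u(y)\cdot(x-y).$$

Call $\gamma\ge1$ \emph{admissible} for $(n,K)$ if there is $c>0$ such that
\begin{equation}\label{adm}
S_u(y,t)-y\ \supset\ c\,(t/h)^{1/\gamma}\,\big(S_u(y,h)-y\big)\qquad\text{for }0<t\le h,
\end{equation}
for every smooth convex $u$ satisfying \eqref{fb} and every section $S_u(y,h)$ compactly contained in its domain. This is the affine invariant form of the interior $C^{1,\gamma-1}$ estimate. Let $\gamma_*(n,K)$ be the supremum of the admissible exponents. Caffarelli's theorem \cite{C3} gives $\gamma_*>1$, and quadratic polynomials show that $\gamma_*\le2$. Define
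$$p_*(n,K)=P(\gamma_*(n,K)),\qquad P(\gamma)=\frac{n\gamma}{(n-2)\gamma+2}.$$
The function $P$ increases from $P(1)=1$ to $P(2)=n/(n-1)$.

\subsection{The main result}
The first classical bound survives with no upper bound on $f$. The second fails as soon as $K>1$, and $p_*$ takes the place of $n/(n-1)$.

\begin{theorem}\label{main}
Let $u$ satisfy \eqref{MA}, let $y\in V\subset\subset\Omega$, and let $g=g_V(\cdot,y)$.
\begin{enumerate}
\item[(i)] Assume only that $f\ge\lambda>0$. Then for all $T>0$,
$$\mu(\{g>T\})\le\begin{cases}C(n)\,\lambda^{-\frac1{n-2}}\,T^{-\frac n{n-2}}&\text{if }n\ge3,\\
\mu(V)\,e^{1-c\sqrt\lambda\,T}&\text{if }n=2,\end{cases}$$
where $c>0$ is an absolute constant. If in addition $f\le\Lambda$, $n\ge3$ and $S_u(y,2t)\subset\subset\Omega$, then $g\le C(n,\lambda,\Lambda)\,t^{-\frac{n-2}2}$ outside $S_u(y,t)$.

\item[(ii)] Assume \eqref{fb} and \eqref{dd}, and let $V$ be convex. Then
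\begin{equation}\label{Lp}
\|\nabla g\|_{L^p(V)}\le C(n,\lambda,\Lambda,d,p)
\end{equation}
for $1\le p<p_*(n,K)$. For $p\ge p_*(n,K)$ there is no estimate of this form, even when $V$ is a section centered at $y$.

\item[(iii)] If $n=2$, then
$$p_*(2,K)=\frac{\pi}{2\arctan (K^{1/4})}.$$
If moreover $K>1$, then under the hypotheses of (ii),
$$|\{x\in V:|\nabla g|>T\}|\le C(\lambda,\Lambda,d)\,T^{-p_*}\qquad\text{for all }T>0.$$
If $n\ge3$, then $p_*(n,K)<n/(n-1)$ for every $K>1$, and
$$c(n)K^{-1/2}\le p_*(n,K)-1\le C(n)K^{-1/2}\qquad\text{for all }K\ge1.$$
\end{enumerate}
\end{theorem}

\begin{remark}
Since $P(\gamma)=\gamma$ when $n=2$, part (iii) also gives the best interior $C^{1,\alpha}$ exponent for the planar Monge-Amp\`ere equation under \eqref{fb}, namely $\alpha=\arctan (K^{-1/4})/\arctan (K^{1/4})$. We show that this exponent is attained. For $n\ge3$ and $K>1$, we obtain neither a closed formula for $\gamma_*$ nor a weak type estimate at $p_*$.
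\end{remark}

\begin{remark}\label{sob}
Let $n\ge3$ and assume only $f\ge\lambda$. Then part (i) implies the Sobolev inequality
$$\|v\|^2_{L^{2n/(n-2)}(\mu)}\le C(n)\lambda^{-1/n}\int_\Omega U^{ij}v_iv_j\,dx\qquad\text{for all }v\in C_c^\infty(\Omega).$$
\end{remark}

The main step in (ii) is to show that $\nabla g$ is square integrable away from the pole, however large $K$ is. This yields an estimate for all solutions.

\begin{cor}\label{W12}
Assume \eqref{fb}. If $L_uv=0$ in $S_u(y,2t)\subset\subset\Omega$, then
$$\Big(\frac1{|S_u(y,t)|}\int_{S_u(y,t)}|\nabla v|^2\Big)^{1/2}\le \frac{C(n,\lambda,\Lambda)}{\dist(y,\p S_u(y,t))}\osc_{S_u(y,2t)}v .$$
Consequently, if $V$ satisfies \eqref{dd} but is not convex, and $S_u(y,2t)\subset V$, the gradient estimates of Theorem \ref{main} still hold on $S_u(y,t)$, with constants depending also on $t$.
\end{cor}

\subsection{Previous results}
Tian-Wang \cite{TW} proved decay of the distribution function of $g_V$, and a Sobolev inequality, under an $A_\infty$ condition on $\mu$ and size conditions on sections. Maldonado \cite{M1} treated doubling measures. Under \eqref{fb}, Le \cite[Theorem 1.1]{L1} obtained the pointwise bound in (i), with a constant depending on $V$ and $\Omega$, together with a matching lower bound. Gu-Le \cite{GL} proved Lorentz space estimates under \eqref{fb}, in compactly contained sections and, under further boundary hypotheses, globally. The distribution bound in (i) needs no upper bound, doubling condition or boundary hypothesis.

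For the gradient, Le \cite{L1} proved local $L^p$ bounds in the plane for $p<1+\e/(2+\e)$, where $\e$ comes from the $W^{2,1+\e}$ estimate of \cite{DFS,Sch}; see also \cite{L2}. He asked for such a bound with some $p>1$ when $n\ge3$. Maldonado \cite{M2} and Gu-Le \cite{GL} estimated the intrinsic gradient $(D^2u)^{-1/2}\nabla g$. The question for $\nabla g$ was recently answered by Cui-Gu-Le-Wang-Zhou \cite{CGLWZ}. They prove an $L^1$ bound in sections, uniformly in the pole, and raise the exponent above $1$ using the $W^{2,1+\e}$ estimate. They also have estimates up to $\p\Omega$, which we do not consider.

In the plane, Lu-Yan-Yu-Zhou \cite{LYYZ} showed that the critical integrability exponent of $D^2u$ is $(\sqrt K+1)/(\sqrt K-1)$. Even with this optimal input, the range in \cite{L1} is $p<1+K^{-1/2}$. It is strictly smaller than ours for every $K>1$, and $p_*(2,K)-1\sim\frac2\pi K^{-1/4}$ as $K\to\infty$. Wang-Zhou \cite{WZ} proved an interior $C^{1,\alpha}$ estimate for solutions of $L_uv=0$ in the plane, so Corollary \ref{W12} is of interest for $n\ge3$.

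We do not use the $W^{2,1+\e}$ estimate. Part (i) comes from a contact set argument of Aleksandrov-Bakelman-Pucci type, in the spirit of \cite{Cab,CG}. In (ii) we decompose dyadically around the pole and use the energy of $g$ between two levels, as is done in \cite{CGLWZ}. The additional ingredient is a pair of integral identities of Reilly type \cite{R}: one bounds the intrinsic Hessian of $g$ by the energy, and the other bounds the Euclidean gradient by that Hessian. Boundary terms are handled by an iteration similar to that of Bass-Burdzy \cite{BB}. In (iii) we use the classical partial Legendre transform and a barrier of Caffarelli \cite{C1}. Our examples have the homogeneity introduced by Wang \cite{W}, and the planar one resembles the sector examples of Piccinini-Spagnolo \cite{PS}.

\section{Preliminaries}
Constants depending only on $n,\lambda,\Lambda$ are called \emph{universal}. The letters $c,C$ denote positive universal constants unless another dependence is announced. Once $y$ is fixed, we write
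$$S_t=S_u(y,t),\qquad r(t)=\dist(y,\p S_t),\qquad \|\xi\|_t=\sup_{x\in S_t}|\xi\cdot(x-y)|\quad(\xi\in\R^n).$$

\subsection{Sections}
The next lemma collects standard consequences of John's lemma, Aleksandrov's maximum principle, and Caffarelli's strict convexity and $C^{1,\alpha}$ estimates \cite{C1,C3}; see \cite[Chapter 4]{F}.

\begin{lemma}\label{sec}
Assume \eqref{fb}. There is a universal $\beta\in(0,1)$ with the following properties.

(a) If $S_{2t}\subset\subset\Omega$, there is a symmetric matrix $A>0$ with $\det A=t^{n/2}$ such that $\tilde u(x)=t^{-1}H(y+Ax,y)$ and its sections $\tilde S_s=\{\tilde u<s\}$ satisfy
$$B_c\subset\tilde S_1\subset\tilde S_2\subset B_C,\qquad \dist(\tilde S_{3/2},\p\tilde S_2)\ge c.$$
For $x,z$ in the closure of $\tilde S_{3/2}$, with $\tilde H$ defined from $\tilde u$,
$$\tilde H(x,z)\ge c|x-z|^{1/\beta},\qquad|\nabla\tilde u(x)-\nabla\tilde u(z)|\le C|x-z|^\beta.$$

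(b) Assume also \eqref{MA} and \eqref{dd}. With constants depending also on $d$, for all $x,z\in\overline V$,
$$S_u(z,c)\subset\subset\Omega,\qquad|\nabla u(z)|\le C,\qquad H(x,z)\ge c|x-z|^{1/\beta}.$$
\end{lemma}

We refer to the passage from $u$ to $\tilde u$ as \emph{normalizing at height $t$}. It preserves \eqref{fb}, and it transforms $g$ into the Green's function $\tilde g(x)=t^{\frac n2-1}g(y+Ax)$. By (a), $|S_t|$ is comparable to $t^{n/2}$, $\|\xi\|_t$ is comparable to $|A\xi|$, and $r(t)$ is comparable to the smallest eigenvalue of $A$. If $t\le s$ and $S_{2s}\subset\subset\Omega$, then convexity and (a) give
\begin{equation}\label{norms}
\frac ts\|\xi\|_s\le\|\xi\|_t\le C\Big(\frac ts\Big)^\beta\|\xi\|_s,\qquad \|\nabla u(x)-\nabla u(y)\|_s\le Cs\quad\text{for }x\in S_s.
\end{equation}
There is also a universal $N$, a power of $2$, such that whenever $S_{2Nt}\subset\subset\Omega$,
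\begin{equation}\label{eng}
z\in\overline{S_t}\ \text{ and }\ H(x,z)\le t\quad\Longrightarrow\quad x\in S_{Nt}.
\end{equation}
Indeed, after normalizing at height $Nt$, both $|z|$ and $|x-z|$ are at most $CN^{-\beta}$.

We shall also use the following estimate.

\begin{lemma}[{\cite[Lemma 1]{C1}}]\label{bar}
Let $n\ge3$ and let $\Sigma$ be a convex domain with $B_1\subset\Sigma\subset B_n$. If $w\in C(\overline\Sigma)$ is convex, $\det D^2w\le1$ in $\Sigma$ and $w=0$ on $\p\Sigma$, then $|w(z)|\le C(n)\dist(z,\p\Sigma)^{2/n}$.
\end{lemma}

\subsection{The Green's function}
If $V$ is exhausted by smooth domains, chosen convex when $V$ is convex, their Green's functions increase to $g$ and converge in $C^1_{\rm loc}(V\setminus\{y\})$. Hence we assume from now on that $V$ is smooth. Then $g$ is smooth in $\overline V\setminus\{y\}$. The inward flux of $U\nabla g$ through each regular level set of $g$ is $1$, so the coarea formula gives
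\begin{equation}\label{band}
\int_{\{a<g<b\}}U^{ij}g_ig_j=b-a\qquad(0\le a<b).
\end{equation}

\begin{theorem}[\cite{CG}]\label{har}
Assume \eqref{fb}. There are universal $\tau\in(0,1)$ and $C$ such that, if $v\ge0$ and $L_uv=0$ in $S_u(x,t)\subset\subset\Omega$, then $\sup_{S_u(x,\tau t)}v\le C\inf_{S_u(x,\tau t)}v$.
\end{theorem}

For convex $V$, set
$$M(t)=\sup_{\Omega\setminus S_t}g,\qquad m(t)=\inf_{S_t}g.$$
Both are nonincreasing, and both are attained on $\p S_t$ when $S_t\subset\subset\Omega$. This follows from the maximum principle, once we note that $g$ vanishes somewhere on $\p S_t$ if $\overline{S_t}\not\subset V$.

Let $S_{2t}\subset\subset\Omega$. By \cite[Lemma 3.1]{L1}, $g_{S_{2t}}(\cdot,y)$ is at least $ct^{1-n/2}$ in $S_t$ and at most $Ct^{1-n/2}$ on $\p S_t$. As in \cite{L1}, the maximum principle for $g-g_{S_{2t}}(\cdot,y)$ in $V\cap S_{2t}$ gives
\begin{equation}\label{step}
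M(t)\le M(2t)+Ct^{1-\frac n2},\qquad\text{and}\qquad m(t)\ge m(2t)+ct^{1-\frac n2}\ \text{ if }S_{2t}\subset V.
\end{equation}

\section{Bounding the Green's function}
Theorem \ref{main}(i) follows from the first of the three lemmas below. The other two prepare for the gradient estimates.

\begin{lemma}\label{tor}
Assume only $f\ge\lambda$. Let $E\subset\subset\Omega$ be open, and let $w\in C^2(E)\cap C(\overline E)$ satisfy $L_uw=f$ in $E$ and $w=0$ on $\p E$. Then
$$0\le w\le C(n)\lambda^{-1/n}\mu(E)^{2/n}.$$
\end{lemma}

\begin{lemma}\label{osc}
Let $V$ be convex and $S_{4t}\subset\subset\Omega$. Then
$$M(t)-m(2t)\le Ct^{1-\frac n2},\qquad \int_{S_{2t}\setminus S_t}U^{ij}g_ig_j\le Ct^{1-\frac n2}.$$
Under \eqref{dd}, we also have $M(t)\le C(n,\lambda,\Lambda,d,t)$.
\end{lemma}

\begin{lemma}\label{lip}
Let $V$ be smooth and convex, let $z\in\p V$, and put $E=V\cap B_\rho(z)$. Suppose that $H(x',x)\ge c_0|x'-x|^{1/\beta}$ for $x,x'\in\overline E$. If $v\in C^2(E)\cap C^1(\overline E)$, $L_uv=0$ and $0\le v\le1$ in $E$, and $v=0$ on $\p V\cap B_\rho(z)$, then $|\nabla v(z)|\le C(n,\lambda,\Lambda,\rho,c_0)$.
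\end{lemma}

\begin{proof}[Proof of Theorem \ref{main}(i)]
Let $\theta(T)=\mu(\{g>T\})$ and $I(T)=\int(g-T)_+\,d\mu>0$, so that $I'=-\theta$ a.e. If $T$ is a regular value of $g$, then $g-T$ is the Green's function of $E=\{g>T\}$. Thus $I(T)=w(y)$, with $w$ as in Lemma \ref{tor}, and
$$I\le a\,(-I')^{2/n}\quad\text{a.e.},\qquad a=C(n)\lambda^{-1/n}.$$
For $n\ge3$ this says $(I^{1-n/2})'\ge(\frac n2-1)a^{-n/2}$. Therefore
$$\theta(2T)\le I(T)/T\le C(n)(a/T)^{\frac n{n-2}}.$$
For $n=2$ it gives $I(T)\le a\mu(V)e^{-T/a}$, and hence $\theta(T+a)\le I(T)/a\le\mu(V)e^{-T/a}$. This proves the distribution bounds.

For the pointwise bound, enlarge $V$ to a convex domain containing $S_{2t}$; this only increases $g$. Since $g\ge m(t)$ in $S_t$, the distribution bound gives $m(t)\le Ct^{1-n/2}$. By Lemma \ref{sec}(a), the connected set $\p S_t$ is covered by a universal number of sections $S_u(x,\tau ct)$ with $S_u(x,ct)\subset S_{2t}\setminus\{y\}$. Theorem \ref{har} then gives $M(t)\le Cm(t)$.
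\end{proof}

\begin{proof}[Proof of Lemma \ref{tor}]
Constants in this proof depend only on $n$. By the maximum principle, $w\geq 0$. Suppose that $w$ attains its maximum $h>0$ at $0$. Subtract an affine function from $u$ so that $u(0)=0$ and $\nabla u(0)=0$.

Let $S=\{x\in\Omega:u<h\}$; this set may reach $\p\Omega$. It contains a closed ellipsoid of volume at least $c|S|$. On this ellipsoid, $u$ lies below the convex quadratic polynomial with Hessian determinant $\lambda$ and boundary value $h$. Since $u\ge0$, we obtain $|S|\le C\lambda^{-1/2}h^{n/2}$. Since $0\in S$, the set $S$ lies in an ellipsoid centered at $0$ of volume at most $C|S|$. Hence
$$\Pi=\{\xi:|\xi\cdot x|\le h/2\text{ for all }x\in S\}\quad\text{satisfies}\quad|\Pi|\ge ch^n/|S|\ge c\lambda^{1/2}h^{n/2}.$$

For $\xi\in\Pi$ we have $\xi\cdot x-u(x)\le h/2$ throughout $\Omega$. This is clear in $S$. Any other point is $x=sz$ with $s\ge1$ and $u(z)=h$, and there $u(x)\ge sh\ge\xi\cdot x$. So $w-u+\xi\cdot x$ equals $h$ at $0$ and is at most $h/2$ on $\p E$. At an interior maximum point we have $\nabla(u-w)=\xi$ and $D^2(u-w)\ge0$. Since $u^{ij}(u-w)_{ij}=n+1$, the arithmetic-geometric mean inequality gives $\det D^2(u-w)\le(1+\frac1n)^nf$ at such points. By the area formula, $|\Pi|\le e\,\mu(E)$, and the lemma follows.
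\end{proof}

\begin{proof}[Proof of Lemma \ref{osc}]
For $n\ge3$, the first inequality follows from Theorem \ref{main}(i). Let $n=2$, $a=m(2t)$ and $b=M(3t)$. By \eqref{step}, $M(t)\le b+C$. So it suffices to bound $b-a$, and we may assume $b>a$. The function $G=\min\{\max\{g,a\},b\}$ takes both values $a$ and $b$ on each curve $\p S_s$ with $2t\le s\le3t$. Normalize at height $2t$ and drop the tildes. The coarea formula, the inequality $\lambda|\nabla G|^2\le\Delta u\,U^{ij}G_iG_j$ and \eqref{band} give
$$\frac{b-a}2\le\int_{S_{3/2}}|\nabla G||\nabla u|\le C\Big(\int_{S_{3/2}}\Delta u\Big)^{1/2}(b-a)^{1/2}.$$
The last integral is at most $\int_{\p S_{3/2}}|\nabla u|\le C$. Thus $b-a\le C$.

In all dimensions $m(2t)\le g\le M(t)$ in $S_{2t}\setminus S_t$, so \eqref{band} gives the energy bound. Finally, $S_{2t}\subset\{g\ge m(2t)\}$ and the distribution bound give $m(2t)\le C(n,\lambda,\Lambda,d,t)$, which proves the last assertion.
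\end{proof}

\begin{proof}[Proof of Lemma \ref{lip}]
Constants may depend on $\rho$ and $c_0$. Assume $z=0$ and $V\subset\{x_n>0\}$. Let $h_k=2^{-k}$, and choose $k_0$ with $\sum_{k\ge k_0}h_k^{\beta/n}\le\rho/2$. For $k\ge k_0$ define
$$\rho_{k_0}=\rho,\quad\rho_{k+1}=\rho_k-h_k^{\beta/n},\quad E_k=V\cap B_{\rho_k}\cap\{x_n<h_k\},\quad a_k=h_k^{-1}\sup_{E_k}v.$$
Let $w$ solve $L_uw=f$ in the convex set $E_k$, with $w=0$ on $\p E_k$. By Lemma \ref{tor}, $0\le w\le Ch_k^{2/n}$. Fix $x\in E_{k+1}$ and set
$$b(x')=a_kx_n'+a_kh_k\,\frac{H(x',x)+nw(x')}{c_0h_k^{1/n}}.$$
Then $L_ub=0$ and $b\ge0$ in $E_k$. Also, $b\ge a_kh_k$ on the parts of $\p E_k$ where $x_n'=h_k$ or $|x'|=\rho_k$. Hence $v\le b$ in $E_k$. Evaluating at $x'=x$ gives $a_{k+1}\le(1+Ch_k^{1/n})a_k$. As $a_{k_0}\le2^{k_0}$, the sequence $a_k$ is bounded. Therefore $v\le Cx_n$ near $0$.
\end{proof}

\begin{proof}[Proof of Remark \ref{sob}]
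Choose $V$ containing the support of $v$. The kernel $g_V$ is symmetric, and its weak $L^{n/(n-2)}(\mu)$ norm in each variable is at most $C(n)\lambda^{-1/n}$. By the weak Young inequality \cite[Theorem 6.36]{Fo}, $w=\int g_V(\cdot,z)\varphi(z)\,d\mu(z)$ satisfies $\|w\|_{L^{2n/(n-2)}(\mu)}\le C(n)\lambda^{-1/n}\|\varphi\|_{L^{2n/(n+2)}(\mu)}$. For $\varphi\in C_c^\infty(V)$,
$$\Big(\int v\varphi\,d\mu\Big)^2=\Big(\int U^{ij}v_iw_j\Big)^2\le\int U^{ij}v_iv_j\,\int w\varphi\,d\mu,$$
and we conclude by H\"older's inequality and duality.
\end{proof}

\section{Bounding the gradient of the Green's function}
Here we prove Theorem \ref{main}(ii) and Corollary \ref{W12}. The two lemmas below say that, at height $t$ from the pole, the average size of $|\nabla g|$ is $t^{1-n/2}/r(t)$.

Under \eqref{dd}, fix $t_0=t_0(n,\lambda,\Lambda,d)\le1$ such that $S_u(y,8Nt_0)\subset\subset\Omega$ for all $y\in V$. At height $t_0$ we have $\det A=t_0^{n/2}$ and $\|A\|\le C/d$, so $r(t_0)\ge c(n,\lambda,\Lambda,d)$.

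\begin{lemma}\label{up}
Let $V$ be convex and satisfy \eqref{dd}. For $0<t\le t_0$,
$$\int_{S_{2t}\setminus S_t}|\nabla g|^2\le C(n,\lambda,\Lambda,d)\,\frac{t^{2-\frac n2}}{r(t)^2},\qquad\int_{V\setminus S_t}|\nabla g|^2\le C(n,\lambda,\Lambda,d,t).$$
\end{lemma}

\begin{lemma}\label{low}
There is a universal $\delta\in(0,1/4]$ such that, if $V$ is convex and $S_{4t}\subset V$, then
$$\int_{S_t\setminus S_{\delta t}}|\nabla g|\ge\frac{ct}{r(t)}.$$
\end{lemma}

\begin{proof}[Proof of Theorem \ref{main}(ii)]
We use the identity $\frac n{2P(\gamma)}=\frac n2-1+\frac1\gamma$.

\noindent{\bf The estimate for $p<p_*$.} Constants may depend on $d$ and $p$. Choose an admissible $\gamma$ with $p<P(\gamma)$. Then $r(t)\ge ct^{1/\gamma}$ for $t\le t_0$. Since $p<2$, Lemma \ref{up} and H\"older's inequality give
$$\int_{S_{2t}\setminus S_t}|\nabla g|^p\le Ct^{\frac n2}\Big(\frac{t^{1-\frac n2}}{r(t)}\Big)^p\le Ct^{\frac n2\left(1-\frac p{P(\gamma)}\right)}.$$
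Sum over $t=2^{-j}t_0$, and use the second bound of Lemma \ref{up} on $V\setminus S_{t_0}$. This proves \eqref{Lp}.

\noindent{\bf Failure for $p\ge p_*$.} Suppose that \eqref{Lp} holds for some $p\ge p_*$ whenever $V$ is a section centered at the pole. Then it holds for $p=p_*$. We will find an admissible exponent larger than $\gamma_*$.

Take any $u$ and $S_u(y,h)$ as in the definition of admissibility. Normalize at height $h/2$ and drop the tildes. Apply \eqref{Lp} to $u-2$, with $\Omega=S_2$, $V=S_1$ and a universal $d$. By Lemma \ref{low} and H\"older's inequality on the disjoint sets $S_{\delta^j}\setminus S_{\delta^{j+1}}$,
$$\sum_{j\ge1}\Big(\frac{\delta^{j/\gamma_*}}{r(\delta^j)}\Big)^{p_*}\le C\int_V|\nabla g|^{p_*}\le C.$$
Thus for each $J$ there is $j\le J$ with $r(\delta^j)\ge cJ^{1/p_*}\delta^{j/\gamma_*}$. Since $S_2\subset B_C$, we can fix $J$, independently of $u$, so that this implies $S_{\delta^j}\supset2\delta^{j/\gamma_*}S_2$.

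Put $s_0=\delta^J/2$, and choose $\eta\in(0,1/\gamma_*)$ with $s_0^{-\eta}\le2$. In the original coordinates, we have shown that for every compactly contained section $S_u(y,h)$ there is $s\in[s_0,1/2]$ with
$$S_u(y,sh)-y\supset s^{\frac1{\gamma_*}-\eta}\,(S_u(y,h)-y).$$
Iterating, we get \eqref{adm} with $1/\gamma=1/\gamma_*-\eta$ and $c=1$, along a sequence of heights whose consecutive ratios lie in $[s_0,1/2]$. Hence \eqref{adm} holds at all heights with $c=s_0$. This contradicts the definition of $\gamma_*$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{W12}]
Normalize at height $t$, and assume $0\le v\le1$. It suffices to prove $\|\nabla v\|_{L^2(S_1)}\le C$. Take $\Omega=S_2$ and $V=S_{3/2}$. Let $\bar v=v$ in $S_{5/4}$. In $V\setminus \overline{S_{5/4}}$, let $\bar v$ solve $L_u\bar v=0$ with boundary values $v$ on $\p S_{5/4}$ and $0$ on $\p V$. Then $0\le\bar v\le v$, so $L_u\bar v$ is a nonnegative measure $\kappa$ on $\p S_{5/4}$. Testing with $\frac32-u$ gives
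$$\tfrac14\kappa(\p S_{5/4})=n\int_V\bar v\,d\mu\le C.$$
In $S_1$ we have $v=\int g_V(\cdot,z)\,d\kappa(z)$, and $S_1\cap S_u(z,c)=\emptyset$ for $z\in\p S_{5/4}$. The second bound of Lemma \ref{up} and Minkowski's inequality give the estimate.

For the last assertion, apply Theorem \ref{main} to $g_{S_{2t}}(\cdot,y)$, and the estimate just proved to $v=g_V(\cdot,y)-g_{S_{2t}}(\cdot,y)$. In $S_{2t}$ we have $0\le v\le\max_{\p S_{2t}}g_V(\cdot,y)$. This maximum is bounded by Lemma \ref{osc}, applied to the convex hull of $V$ at height $\min\{t,t_0\}$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{up}]
Constants may depend on $d$. Let $\nu$ be the outer unit normal to $\p V$. Then $d\omega=-U^{ij}g_j\nu_i\,d\mathcal H^{n-1}$ is a probability measure on $\p V$.

\noindent{\bf Step 1: two identities.} In $\overline V\setminus\{y\}$, put $g^i=u^{ik}g_k$ and
$$Q^{ij}=(g^kg_k)\,U^{ij}-fg^ig^j,\qquad R^{ij}=fu^{ik}g_{kl}u^{lj},\qquad Z^i=R^{ij}g_j.$$
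The matrix $Q$ is nonnegative by the Cauchy-Schwarz inequality, and
$$Q^{ij}g_j=0,\qquad Q^{ij}u_{ij}=(n-1)U^{ij}g_ig_j.$$
Using $\p_jU^{ij}=0$ and $\p_j(fg^j)=0$, we compute
$$\p_jQ^{ij}=U^{ij}\big(2g^kg_{kj}-u_{jkl}g^kg^l\big)-fg^ju^{ik}\big(g_{kj}-u_{jkl}g^l\big)=Z^i.$$
Since $u^{kl}g_{kl}=0$, we have
\begin{equation}\label{Rcof}
R=-\frac{d}{d\e}\Big|_{\e=0}\cof D^2(u+\e g).
\end{equation}
So $R$ is divergence free, and
$$\diver Z=R^{ij}g_{ij}=f\,\big|(D^2u)^{-1/2}D^2g\,(D^2u)^{-1/2}\big|^2\ge0.$$
On $\p V$, let $D_\tau^2$ denote the Hessian restricted to the tangent plane, and let $\mathrm{II}\ge0$ be the second fundamental form. There $\nabla g=g_\nu\nu$ and $D^2_\tau g=g_\nu\mathrm{II}$. Hence $Q\nu=0$, and \eqref{Rcof} gives
$$Z\cdot\nu=g_\nu R^{ij}\nu_i\nu_j=-g_\nu^2\operatorname{trace}\big(\cof(D_\tau^2u)\,\mathrm{II}\big)\le0.$$
Consequently
$$d\sigma=(\diver Z)\,dx|_V-(Z\cdot\nu)\,d\mathcal H^{n-1}|_{\p V}$$
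is a nonnegative measure on $\overline V\setminus\{y\}$. For smooth $\phi$ vanishing near $y$, two integrations by parts give
\begin{equation}\label{id1}
\int\phi\,d\sigma=-\int_VZ\cdot\nabla\phi=\int_VQ^{ij}\phi_{ij}.
\end{equation}
Now let $\psi\in C^\infty(\R^n)$ vanish near $\nabla u(y)$. With the derivatives of $\psi$ evaluated at $\nabla u$,
$$\p_i\big(\psi_kg_k\,U^{ij}g_j\big)=Z\cdot\nabla[\psi(\nabla u)]+f\psi_{kl}g_kg_l.$$
Integrating and using the first equality in \eqref{id1}, we obtain
\begin{equation}\label{id2}
\int_V\psi_{kl}(\nabla u)\,g_kg_l\,d\mu=\int\psi(\nabla u)\,d\sigma-\int_{\p V}\psi_k(\nabla u)\,g_k\,d\omega.
\end{equation}

\noindent{\bf Step 2: the size of $\sigma$.} We claim that
\begin{equation}\label{sig}
\sigma(\overline V\setminus S_t)\le Ct^{-n/2}\qquad(0<t\le t_0).
\end{equation}
Consider $\phi(x)=\min\{t,\ \min_{z\in\overline{S_t}}H(x,z)\}\ge0$. It vanishes in $S_t$, and by \eqref{eng} it equals $t$ outside $S_{Nt}$. The function $u-\phi$ is the supremum of $u-t$ and a family of affine functions, so it is convex. The mollifications of $\phi$ therefore satisfy $D^2\phi_\e\le (D^2u)_\e$ on $\overline V$, and $D^2\phi_\e=0$ outside the $\e$-neighborhood of $S_{Nt}\setminus S_t$. Apply \eqref{id1} to $\phi_\e$, use $Q\ge0$, and let $\e\to0$. By Lemma \ref{osc},
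$$t\,\sigma(\overline V\setminus S_{Nt})\le(n-1)\int_{S_{Nt}\setminus S_t}U^{ij}g_ig_j\le Ct^{1-n/2}.$$
Replacing $t$ by $t/N$ gives \eqref{sig}.

\noindent{\bf Step 3: the gradient on $\p V$.} We claim that
\begin{equation}\label{bdy}
\|\nabla g(z)\|_t\le Ct^{1-n/2}\qquad(z\in\p V\setminus S_t,\ 0<t\le t_0).
\end{equation}
Let $s=H(z,y)\ge t$. Suppose first that $s\le t_0$. Since $g(z)=0$, we have $m(s)=0$, so $M(s/2)\le Cs^{1-n/2}$ by Lemma \ref{osc}. After normalizing at height $s$, a ball of universal radius about $z$ lies in $\tilde S_{3/2}\setminus\tilde S_{1/2}$. Lemma \ref{lip} gives $\|\nabla g(z)\|_s\le Cs^{1-n/2}$, which implies \eqref{bdy}.

If $s>t_0$, then $V\cap B_c(z)$ is disjoint from $S_{t_0/2}$ by Lemma \ref{sec}(b), and $g\le M(t_0/2)\le C$ there. Lemmas \ref{sec}(b) and \ref{lip} give $|\nabla g(z)|\le C$, which again implies \eqref{bdy}.

\noindent{\bf Step 4: the choice of $\psi$.} Let $A$ be the normalizing matrix at height $t$, and let
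$$q(x)=t^{-1}A\big(\nabla u(x)-\nabla u(y)\big)$$
be the gradient of $\tilde u$ at the point corresponding to $x$. Outside $\tilde S_1$, convexity gives $x\cdot\nabla\tilde u\ge\tilde u\ge c|x|$. So $|q|\ge 3c_1$ outside $S_t$, for a universal $c_1>0$. By Lemma \ref{sec}(a), $|q|\le c_1$ in $S_{c_2t}$, for a universal $c_2\in(0,1)$.

Fix a smooth convex function $\chi$ with $\chi=0$ on $[0,c_1]$ and $\chi''(s)=(1+s)^{-2}$ for $s\ge2c_1$. Then $\Psi(q)=\chi(|q|)$ is convex, and
$$0\le\Psi\le C|q|,\qquad|\nabla\Psi|\le C,\qquad D^2\Psi\ge c(1+|q|)^{-2}I\ \text{ for }|q|\ge3c_1.$$
Use \eqref{id2} with $\psi(\xi)=\Psi(t^{-1}A(\xi-\nabla u(y)))$ to get
\begin{equation}\label{key}
\frac c{t^2}\int_{V\setminus S_t}\frac{|A\nabla g|^2}{(1+|q|)^2}\le \int_{\overline V\setminus S_{c_2t}}|q|\,d\sigma+\frac1t\sup_{\p V\setminus S_{c_2t}}|A\nabla g|.
\end{equation}
The last term is at most $Ct^{-n/2}$, by \eqref{norms} and \eqref{bdy} at height $c_2t$. By \eqref{norms}, $|q|\le C(s/t)^{1-\beta}$ in $S_{2s}$ for $t\le s\le t_0$. Also $|q|\le Ct^{-1}\diam S_t\le Ct^{\beta-1}$ on $\overline V$. Cover $\overline V\setminus S_{c_2t}$ by $S_t\setminus S_{c_2t}$, the sets $S_{2s}\setminus S_s$ with $s=2^jt\le t_0$, and $\overline V\setminus S_{t_0}$. Then \eqref{sig} gives
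$$\int_{\overline V\setminus S_{c_2t}}|q|\,d\sigma\le Ct^{-\frac n2}\sum_{j\ge0}2^{j(1-\beta-\frac n2)}+Ct^{\beta-1}\le Ct^{-\frac n2},$$
since $n\ge2$ and $\beta>0$.

On the left of \eqref{key}, we have $|A\nabla g|\ge cr(t)|\nabla g|$. The first bound of the lemma follows because $|q|\le C$ in $S_{2t}$. The second follows because $|q|\le Ct^{\beta-1}$ in $V$ and $r(t)\ge (t/t_0)r(t_0)$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{low}]
By Lemma \ref{osc} and \eqref{step}, $m(2^{-j}t)\ge M(t)+(cj-C)t^{1-n/2}$. So $m(\delta t)\ge M(t)+t^{1-n/2}$ for a universal $\delta\le1/4$. Choose a unit vector $e$ with $\|e\|_t\le Cr(t)$. On each line parallel to $e$ that meets $S_{\delta t}$, the integral of $|\nabla g|$ over $S_t\setminus S_{\delta t}$ is at least $t^{1-n/2}$. The projection of $S_{\delta t}$ onto $e^\perp$ has measure at least $|S_{\delta t}|/(2\|e\|_t)\ge ct^{n/2}/r(t)$. Fubini's theorem completes the proof.
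\end{proof}

\section{Shape of sections and the critical exponent}
It remains to prove Theorem \ref{main}(iii). Put
$$k=K^{1/4},\qquad\gamma_K=\frac\pi{2\arctan k}\in(1,2].$$
The first lemma bounds $\gamma_*$ from below, and the other two bound it from above.

\begin{lemma}\label{reg}
If $n=2$, then $\gamma_K$ is admissible. If $n\ge3$, then $1+c(n)K^{-1/2}$ is admissible.
\end{lemma}

A \emph{model with ratio $K$ and exponent $\gamma_0$} is a convex function $u_0$ on $\R^n$ with the following properties: it satisfies \eqref{fb} in the Aleksandrov sense, for some $\lambda$ and $\Lambda=K\lambda$; it vanishes at $0$ and is positive elsewhere; and $u_0(se)=a s^{\gamma_0}$ for all $s>0$, for some $a>0$ and some unit vector $e$.

\begin{lemma}\label{ex2}
In $\R^2$ there is a model with ratio $K$ and exponent $\gamma_K$.
\end{lemma}

\begin{lemma}\label{ex3}
For $n\ge3$ and $0<\alpha\le\alpha_0(n)$, there is a model in $\R^n$ with ratio $C(n)\alpha^{-2}$ and exponent $1+\alpha$.
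\end{lemma}

\begin{proof}[Proof of Theorem \ref{main}(iii)]
We first check that a model with ratio $K$ and exponent $\gamma_0$ forces $\gamma_*(n,K)\le\gamma_0$. Let $f_j$ be mollifications of $\det D^2u_0$. Solve $\det D^2u_j=f_j$ in the bounded convex set $\Omega=\{u_0<3\}$, with $u_j=3$ on $\p\Omega$. The functions $u_j$ are smooth in $\Omega$ by \cite{C1,C2}, and they converge uniformly to $u_0$ by the stability of Aleksandrov solutions \cite[Chapter 2]{F}. Their minimum points $y_j$ tend to $0$, and $\{u_0\le1\}\subset S_{u_j}(y_j,2)\subset\subset\Omega$ for large $j$. If $\gamma$ is admissible, we can pass to the limit in \eqref{adm}. This gives $u_0(c(t/2)^{1/\gamma}x)\le t$ whenever $u_0(x)\le1$ and $0<t\le2$. Letting $t\to0$, with $x$ a positive multiple of $e$, shows that $\gamma\le\gamma_0$.

For $n=2$, Lemmas \ref{reg} and \ref{ex2} now give $p_*=\gamma_*=\gamma_K$, and this exponent is admissible. If $K>1$, then $p_*<2$. Summing Lemma \ref{up} over dyadic heights gives $\int_{V\setminus S_t}|\nabla g|^2\le Ct^{1-2/p_*}$ for $t\le t_0$, where $C$ depends also on $d$. Hence
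$$|\{|\nabla g|>T\}|\le Ct+CT^{-2}t^{1-2/p_*}.$$
Take $t=T^{-p_*}$ if this is at most $t_0$, and use $|V|\le C$ otherwise. This proves the endpoint estimate.

Let $n\ge3$. Adding $\frac12(x_3^2+\dots+x_n^2)$ to the planar model shows that $\gamma_*(n,K)\le\gamma_K$, which is less than $2$ when $K>1$. Lemmas \ref{reg} and \ref{ex3} give $c(n)K^{-1/2}\le\gamma_*-1\le C(n)K^{-1/2}$, the upper bound being trivial for bounded $K$. Finally, $P(\gamma)-1=2(\gamma-1)/((n-2)\gamma+2)$ is comparable to $\gamma-1$ on $[1,2]$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{reg}]
Multiply $u$ by a constant so that $k^{-2}\le f\le k^2$. Normalize at height $h/2$ and drop the tildes. Since $S_2\subset B_C$, it suffices to show that $S_t\supset B_{ct^{1/\gamma}}$ for $t\le c$, where $\gamma$ is the exponent in the statement.

\noindent{\bf Case 1: $n=2$.} Consider the partial Legendre transform
$$w(\xi,\eta)=\max\{x_1\xi-u(x_1,\eta):(x_1,\eta)\in\overline{S_1}\},\qquad|\xi|,|\eta|\le\rho.$$
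Choose $\rho$ universal, so small that $u(0,\eta)\le1/4$ and $|x_1\xi|\le1/4$ here. Then $|w|\le1/4$ and the maximum is attained inside $S_1$. So $w$ is smooth, with $w_{\xi\xi}=1/u_{11}$ and $w_{\eta\eta}=-f/u_{11}$. Thus
\begin{equation}\label{two}
k^2w_{\xi\xi}+w_{\eta\eta}\ge0,\qquad w_{\xi\xi}+k^2w_{\eta\eta}\le0.
\end{equation}
The average $\bar w$ of the four functions $w(\pm\xi,\pm\eta)$ also satisfies \eqref{two}. Therefore
$$W(\xi,\eta)=\bar w(\xi,\eta)-\bar w(\eta,\xi)$$
satisfies $k^2W_{\xi\xi}+W_{\eta\eta}\ge0$ and $W\le1$, and it vanishes where $|\eta|=\xi$.

In the variable $\zeta=\xi+ik\eta$, the function $W$ is subharmonic in the sector
$$|\zeta|<\rho,\qquad|\arg\zeta|<\arctan k=\frac\pi{2\gamma},$$
and vanishes on its straight sides. The map $\zeta\mapsto(\zeta/\rho)^\gamma$ takes this sector onto a half disc. The harmonic measure of the semicircle at a point $s\in(0,1)$ is $\frac4\pi\arctan s$. Hence $W(\xi,0)\le\frac4\pi(\xi/\rho)^\gamma$ for $0<\xi<\rho$.

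Since $w(\cdot,0)\ge0$ and $w(0,\cdot)\le0$, it follows that
$$\min_{x_1}u(x_1,\xi)=-w(0,\xi)\le2W(\xi,0)\le C\xi^\gamma.$$
So the support function of $S_t$ in the direction $e_2$ is at least $ct^{1/\gamma}$. By rotation, the same holds in every direction. Since $S_t$ is convex, it contains $B_{ct^{1/\gamma}}$.

\noindent{\bf Case 2: $n\ge3$.} Let $x\in S_{c_0}\setminus\{0\}$, and put $s=H(0,x)=x\cdot\nabla u(x)-u(x)>0$. By Lemma \ref{sec}(a), $\Sigma=S_u(x,2s)\subset\subset S_2$ if $c_0$ is universally small. The function $w=H(\cdot,x)-2s$ vanishes on $\p\Sigma$, and $w(0)=\frac12\min w$. The affine function $\ell(z)=\nabla u(x)\cdot z+s$ equals $u-w$, so it is positive in $\Sigma$.

Make an affine change of variables taking $\Sigma$ to $\Sigma'$, with $B_1\subset\Sigma'\subset B_n$. Multiply $w$ by a constant so that $K^{-1}\le\det D^2w\le1$ in the new variables. Comparison with a quadratic polynomial in $B_1$ gives $|\min w|\ge\frac12K^{-1/n}$. By Lemma \ref{bar}, the image of $0$ is at distance at least $c(n)K^{-1/2}$ from $\p\Sigma'$. Since $\ell>0$ in $\Sigma$ and $\diam\Sigma'\le2n$, we deduce that
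$$s=\ell(0)\ge c(n)K^{-1/2}\big(\ell(x)-\ell(0)\big)\ge c(n)K^{-1/2}u(x).$$
That is, $x\cdot\nabla u\ge\gamma u$ in $S_{c_0}$, with $\gamma=1+c(n)K^{-1/2}$. Integrating along rays gives $u(\theta x)\le\theta^\gamma u(x)$ for $x\in S_{c_0}$ and $0<\theta\le1$. Hence $S_t\supset(t/c_0)^{1/\gamma}S_{c_0}\supset B_{ct^{1/\gamma}}$ for $t\le c_0$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{ex2}]
Let $\gamma=\gamma_K$, and define
$$w(\xi,\eta)=\operatorname{Re}\,(|\xi|+ik\eta)^\gamma\ \text{ if }|\eta|\le|\xi|,\qquad w(\xi,\eta)=-w(\eta,\xi)\ \text{ if }|\eta|\ge|\xi|.$$
The first expression vanishes on the diagonals, and the second is its odd reflection. So $w\in C^1(\R^2)\cap C^{1,1}_{\rm loc}(\R^2\setminus\{0\})$. Where $|\eta|<|\xi|$,
$$w_{\xi\xi}=\gamma(\gamma-1)\operatorname{Re}\,(|\xi|+ik\eta)^{\gamma-2},\qquad -w_{\eta\eta}=k^2w_{\xi\xi}.$$
Where $|\eta|>|\xi|$, we have $-w_{\eta\eta}=k^{-2}w_{\xi\xi}$. Since $(2-\gamma)\arctan k<\pi/2$, both $w_{\xi\xi}$ and $-w_{\eta\eta}$ are comparable to $(|\xi|+|\eta|)^{\gamma-2}$.

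Put $u_0(x)=\sup_\xi\,(x_1\xi-w(\xi,x_2))$. This function is finite, and it is convex as a supremum of convex functions. The map $(\xi,\eta)\mapsto x=(w_\xi,\eta)$ is a homeomorphism of $\R^2$, locally bi-Lipschitz away from $0$, and $\nabla u_0(x)=(\xi,-w_\eta)$. Thus $u_0\in C^1(\R^2)\cap C^{1,1}_{\rm loc}(\R^2\setminus\{0\})$, and its Monge-Amp\`ere measure has density $-w_{\eta\eta}/w_{\xi\xi}\in\{k^{-2},k^2\}$. Finally, $u_0(x)\ge-w(0,x_2)=|x_2|^\gamma$, with equality when $x_1=0$, and $u_0(x_1,0)>0$ for $x_1\ne0$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{ex3}]
Constants depend only on $n$. Let $\gamma=1+\alpha<2$, and define $q$ and $\kappa$ by
$$\frac1\gamma+\frac{n-1}q=\frac n2,\qquad\kappa=\frac2\gamma-1=(n-1)\Big(1-\frac2q\Big).$$
Then $2<q<4$ and $0<\kappa<1$. Write $x=(x',x_n)$, $X=|x'|^q$, $Y=|x_n|^\gamma$ and $\e=\alpha/10$. Define $u_0(0)=0$ and, for $x\neq0$,
$$u_0=\begin{cases}\big(1-(\frac q2-1)\e\big)Y+\frac q2(\e Y)^{1-2/q}|x'|^2&\text{if }X\le\e Y,\\[2pt]
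X+Y&\text{if }\e Y\le X\le Y,\\[2pt]
(2-\frac\gamma2)X+\frac\gamma2X^{-\kappa}x_n^2&\text{if }Y\le X.\end{cases}$$
The values and first derivatives match on the two interfaces, and $u_0$ is comparable to $X+Y$. The dilation $(x',x_n)\mapsto(s^{1/q}x',s^{1/\gamma}x_n)$ multiplies $u_0$ by $s$ and preserves $\det D^2u_0$. In particular $u_0\in C^1(\R^n)\cap C^{1,1}_{\rm loc}(\R^n\setminus\{0\})$, and it suffices to examine one slice of each region.

In the first region take $x_n=1$. Put $a=q\e^{1-2/q}$ and $b=\gamma(1-2/q)\in(0,1)$. Then $D^2_{x'}u_0=aI$, and the Schur complement of this block is
$$\big(1-(\tfrac q2-1)\e\big)\gamma\alpha-\tfrac12b(b+1)\,a|x'|^2.$$
Since $a|x'|^2\le4\e$, this number lies in $[\alpha/2,2\alpha]$. So $D^2u_0>0$, and its determinant is comparable to $\alpha\e^\kappa\in[\alpha\e,\alpha]$.

In the second region, $D^2u_0>0$ and
$$\det D^2u_0=q^{n-1}(q-1)\gamma\alpha\,(X/Y)^\kappa\in[c\alpha^2,C\alpha].$$

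In the third region take $|x'|=1$ and $|x_n|\le1$. When $\alpha=0$, the formula becomes $F(X,x_n)=\frac32X+x_n^2/(2X)$. The function $F$ is convex, and on this slice $F_X\ge1$, $F_{x_nx_n}=1$ and $D^2_{x'}X>0$. So the Hessian in $x$ is positive definite there. By continuity in $\alpha$, we have $cI\le D^2u_0\le CI$ on the slice for $\alpha\le\alpha_0(n)$.

Hence $u_0$ is convex on every line avoiding $0$, and by continuity on $\R^n$. Its Monge-Amp\`ere measure has density between $c\alpha^2$ and $C$, and $u_0(0,x_n)$ is a positive multiple of $|x_n|^{1+\alpha}$.
\end{proof}

\end{document}
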